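\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\OF}{\mathrm{OF}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

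\title[Semisimplicity in quantum $K$-theory]{Semisimplicity of the quantum $K$-theory of classical flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all flag varieties $G/P$ of classical type, of any Picard number, whose small quantum $K$-ring is generically semisimple. Semisimplicity fails only for explicit families of equally spaced isotropic flags, and such exceptions occur in every Picard number. The proof uses a presentation derived from the equivariant Seidel product formula, a first-order criterion for the simplicity of solutions, and a comparison of signs between two degenerations of the quantum parameters.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/P$ be a flag variety, where $G$ is a simply connected simple group over $\C$ and $P$ is a parabolic subgroup. Its small quantum $K$-ring $QK(X)$, taken here with complex coefficients, is a commutative algebra that is free of finite rank over $\C[q]=\C[q_1,\dots,q_r]$, where $r$ is the Picard number \cite{ACT}. It degenerates to the small quantum cohomology ring $QH(X)$.

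Either ring is called \emph{generically semisimple} if it is a product of fields after tensoring with $\C(q)$. For $QH(X)$ this holds when $P$ is a Borel subgroup \cite{Ko2} and when $X$ is minuscule or cominuscule \cite{CMP}. Chaput and Perrin \cite{CP} found that it often fails, already for the Grassmannian of isotropic planes in a symplectic $\C^6$. The problem of finding the pattern of these failures for symplectic Grassmannians is raised in \cite{GMS}.

We solve the classification problem in quantum $K$-theory, for all parabolic subgroups of all classical groups. We do not treat the exceptional groups, and we do not settle the cohomological problem.

\subsection{The classification}
For $0<k_1<\dots<k_r$, write $\SF(k_1,\dots,k_r;m)$ and $\OF(k_1,\dots,k_r;m)$ for the varieties of flags $S_1\subset\dots\subset S_r\subset\C^m$, with $\dim S_j=k_j$, that are isotropic for a symplectic form and for a nondegenerate symmetric form, respectively.

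\begin{thm}\label{thm:main}
Let $G$ be of type $A$, $B$, $C$ or $D$. Then $QK(G/P)$ fails to be generically semisimple if and only if $G/P$ is one of the following:
\begin{enumerate}
\item $\SF(b,2b,\dots,rb;\,(2r+1)b-2)$, with $r\ge1$ and $b\ge4$ even;
\item $\OF(b,2b,\dots,rb;\,(2r+1)b+2)$, with $r\ge1$ and $b\ge2$ even;
\item $\OF(b;\,3b+2)$, with $b\ge3$ odd.
\end{enumerate}
\end{thm}

\subsection{A first-order criterion}
The equivariant Seidel product formula of Ikeda, Kouno and Naito \cite{IKN} yields a presentation of $QK(X)$ by a three-term recurrence (Proposition~\ref{prop:pres}). As $q_i$ tends to zero, the equations reduce to a perturbation of the cohomological equations of the Grassmannian of isotropic $k_i$-planes. The unperturbed equations can have multiple solutions, and we do not classify them. We show that a single coefficient of the perturbation, when it is nonzero, makes all solutions simple, whatever the higher-order terms are (Lemma~\ref{lem:key}).

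\subsection{Comparison of two degenerations}
For $r\ge2$, this coefficient is an algebraic function of the other quantum parameters. It can vanish identically for varieties outside the list in Theorem~\ref{thm:main}; see \S\ref{ex:25}. To handle this, we follow the same solution into two different degenerations. If the coefficient vanishes in both, we obtain incompatible sign conditions, unless the flag is equally spaced.

\subsection{Related works}
Recent results on the semisimplicity of $QH(G/P)$ include the obstruction of Galkin, Leung, Li and Xiong \cite{GLLX} and the computations in type $E$ by Holmes and Muratore \cite{HM}. The spectrum of the quantum $K$-ring of a type $A$ Grassmannian was studied by Gorbounov and Korff \cite{GK}. The idea of removing nilpotents by a first-order deformation was used for the big quantum cohomology of $\SF(2;2n)$ in \cite{GMS,Pe,CKMPS}. Degeneration to the base and the fibre of a fibration is the idea behind the filtration of Leung and Li \cite{LL}.

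Our presentation is an isotropic counterpart of the type $A$ Whitney relations \cite{GMSZ2,GMSXZZ,HK}. Relations for symplectic Grassmannians were predicted in \cite{GMSZ1}. For complete flag varieties, see \cite{KN,BHIKY}.

\subsection*{Organization}
Section~\ref{sec:prelim} reduces the theorem to isotropic flags and establishes the presentation. Section~\ref{sec:proof} contains the key lemma and the proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:fib} proves an auxiliary statement about fibrations, and Appendix~\ref{sec:ex} gives two examples.

\section{Quantum $K$-theory of isotropic flags: Preliminaries}\label{sec:prelim}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, with Weyl group $W$. We number the simple roots as in Bourbaki, and $P_k$ is the maximal parabolic subgroup attached to the node $k$. Representation rings and $K$-groups have complex coefficients.

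\subsection{Reduction to isotropic flags}
A finite free commutative algebra over a domain of characteristic zero is reduced if and only if the discriminant of its trace form is nonzero. Hence $QK(X)$ is generically semisimple if and only if $\widehat{QK}(X)=QK(X)\otimes_{\C[q]}\C[[q]]$ is reduced.

\begin{lem}\label{lem:QH}
If $QH(X)$ is generically semisimple, then so is $QK(X)$.
\end{lem}
\begin{proof}
The ring $QK(X)$ is filtered, with associated graded ring $QH(X)$ \cite[\S5.1]{BM}. In the Schubert bases, the discriminant of $QH(X)$, if nonzero, is therefore the lowest homogeneous part of that of $QK(X)$.
\end{proof}

\begin{prop}\label{prop:fib}
Suppose that $P\subset P_k$. If $QH(G/P_k)$ and $QH(P_k/P)$ are generically semisimple, then so is $QH(G/P)$.
\end{prop}

We prove this in Appendix~\ref{sec:fib}.

\begin{cor}\label{cor:easy}
The ring $QK(G/P)$ is generically semisimple in type $A$, in types $B_n$, $C_n$, $D_n$ when $P\subset P_n$, and in type $D_n$ when $P\subset P_{n-1}$.
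\end{cor}
\begin{proof}
In each case $G/P$ fibres over a minuscule or cominuscule variety, and the fibre is a product of flag varieties of type $A$. Use \cite{CMP} and Proposition~\ref{prop:fib} inductively, and then Lemma~\ref{lem:QH}.
\end{proof}

From now on, $X$ is $\SF(k_1,\dots,k_r;m)$ or $\OF(k_1,\dots,k_r;m)$. We put $n=\lfloor m/2\rfloor$ and assume that $k_r\le n-1$ in types $B$ and $C$, and $k_r\le n-2$ in type $D$. Let $\eta=1$ in the symplectic case and $\eta=-1$ in the orthogonal case. Set $k_0=0$ and
\begin{equation}\label{eq:data}
b_j=k_j-k_{j-1},\qquad \ell=b_{r+1}=m-2k_r+2\eta,\qquad M=m+\eta,\qquad \ve=(-1)^M,
\end{equation}
where $1\le j\le r$. Thus $\ell\ge1$ is odd in type $B$, $\ell\ge4$ is even in type $C$, and $\ell\ge2$ is even in type $D$. In all types $M-2k_r\ge2$.

\subsection{Chains of polynomials}\label{ssec:chains}
For a function $F(z)$, put $F^\circ(z)=F(-z)$. For $1\le j\le r$, let $R_j(z)$ be a monic polynomial of degree $b_j$, let $t_j$ be a parameter, and put
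\[
\omega_j=(1+z)^{b_j}(1-z)^{b_{j+1}}.
\]
Define polynomials $F_j$ of degree $k_j$ by
\begin{equation}\label{eq:rec}
F_0=1,\qquad F_1=R_1,\qquad F_{j+1}=R_{j+1}F_j+t_j\omega_jF_{j-1}\quad(1\le j<r).
\end{equation}
Let $c(z)$ be monic of degree $M-2k_r$, with $c^\circ=\ve c$. In types $B$ and $C$ it is a polynomial. In type $D$ it is a Laurent polynomial with lowest term $p^2z^{-1}$. Put
\begin{equation}\label{eq:Phi}
\Theta=t_r\omega_rF_{r-1},\qquad \Phi=cF_rF_r^\circ+\Theta F_r^\circ+\ve\Theta^\circ F_r .
\end{equation}
We have $\Phi^\circ=\ve\Phi$ and $\deg\Phi\le M+1$, so $\deg\Phi\le M$.

The \emph{unknowns} are the $n$ non-leading coefficients of $R_1,\dots,R_r,c$, with $p$ in place of $p^2$ in type $D$. The \emph{equations of $\Phi$} are the coefficients of $z^{M-2a}$ in $\Phi$, for $1\le a\le n$. In type $D$ the last of these is $(pF_r(0))^2$, and we replace it by $pF_r(0)$.

\begin{defn}
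The ring $\cA(b_1,\dots,b_r;\ell)$ is the power series ring over $\C$ in $t_1,\dots,t_r$ and the unknowns, modulo the equations of $\Phi$. The ring $\cA(b_1,\dots,b_i)$ is the power series ring in $t_1,\dots,t_{i-1}$ and the non-leading coefficients of $R_1,\dots,R_i$, modulo the non-leading coefficients of $F_i$.
\end{defn}

Each system has as many equations as unknowns. At $t=0$ it says that a product of monic factors is a monomial, so its only solution is the origin. Each ring $\cA$ is therefore a complete intersection, finite and free over $\C[[t]]$. The leading coefficients of $F_j$ and $\Phi$ are units.

A \emph{point} of $\cA$ is a homomorphism from $\cA$ to a field that is injective on $\C[[t]]$. We identify points with the same kernel. A point is \emph{simple} if the Jacobian determinant of the equations, with respect to the unknowns, is nonzero there. Thus $\cA$ is reduced if and only if all its points are simple.

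\subsection{Relations from the Seidel product formula}
The group $W$ acts on the equivariant ring $QK_T(X)$ by $\C[q]$-algebra automorphisms $w^L$. This action extends the natural one on $R(T)$ and fixes the classes of $G$-equivariant bundles. Let $\cO^w$ be the class of the opposite Schubert variety $X^w$, which depends only on $wW_P$. By \cite[Proposition~8.3]{MNS},
\begin{equation}\label{eq:left}
s_a^L\cO^w=\begin{cases}e^{\alpha_a}\cO^w+(1-e^{\alpha_a})\cO^{s_aw}&\text{if }s_awW_P<wW_P,\\ \cO^w&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}[{\cite[Corollary~1.2]{IKN}}]\label{thm:Seidel}
Let $a$ be a cominuscule node, and let $v_a$ be the shortest element of $w_\circ W_{P_a}$, where $w_\circ$ is the longest element of $W$. Then, in $QK_T(X)$,
\[
\cO^{v_a}\cdot v_a^L\cO^w=q_1^{d_1(w)}\cdots q_r^{d_r(w)}\,\cO^{v_aw},\qquad
d_j(w)=\langle\varpi_{k_j},\,\varpi_a^\vee-w^{-1}\varpi_a^\vee\rangle .
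\]
\end{thm}

All products below are quantum products. Write $\lambda_{-y}(V)=\sum_a(-y)^a[\wedge^aV]$, and put
\[
A_i=\lambda_{-y}(S_i),\qquad B_i=\lambda_{-y}(S_i^\perp),\qquad \chi=\lambda_{-y}(\C^m),\qquad \delta=1-y^2,
\]
with $A_0=1$. Set $A_i^*(y)=y^{k_i}A_i(1/y)$. Define $E_{r+1}=A_r$ and, for $1\le i\le r$,
\[
E_i=\begin{cases}\delta B_i+q_i\cdots q_r\,y^2A_{i-1}&\text{in the symplectic case},\\ B_i/\delta&\text{in the orthogonal case.}\end{cases}
\]

\begin{lem}\label{lem:W}
For $1\le i\le r$ we have
\begin{equation}\label{eq:W}
E_iA_i^*-q_iy^{b_i}E_{i+1}A_{i-1}^*=A_i^*(0)\,\delta^\eta\chi .
\end{equation}
\end{lem}
\begin{proof}
Let $\be\in\C^m$ be a vector of weight $-\epsilon_1$, and put $\tau=e^{-\epsilon_1}$ and $w_i=s_1s_2\cdots s_{k_i}$. Then $X^{w_i}=\{S_i\perp\be\}$ is the zero locus of a generically transverse section of $S_i^*\otimes\tau^{-1}$. The Koszul complex gives $\cO^{w_i}=A_i(\tau)$.

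The Schubert variety $Z_i=\{\be\in S_i\}$ is smooth. Its conormal bundle is $\tau\otimes S_i^\perp$ in the symplectic case and $\tau\otimes(S_i^\perp/\C\be)$ in the orthogonal case. Moreover $B_i(\tau)$ vanishes at the fixed points outside $Z_i$. Restriction to fixed points therefore gives $B_i(\tau)=[\cO_{Z_i}]$ in the first case and $B_i(\tau)=(1-\tau^2)[\cO_{Z_i}]$ in the second. We claim that
\begin{equation}\label{eq:E1}
E_1(\tau)A_i(\tau^{-1})=q_1\cdots q_i\,E_{i+1}(\tau)\qquad(0\le i\le r).
\end{equation}

In the orthogonal case, take $a=1$ and $w=w_i$ in Theorem~\ref{thm:Seidel}. The element $v_1$ changes the sign of $\epsilon_1$, and in type $D$ also that of $\epsilon_n$. Hence $X^{v_1w_i}=Z_{i+1}$ for $i<r$, and $X^{v_1w_r}=X^{w_r}$. Since $\varpi_1^\vee-w_i^{-1}\varpi_1^\vee=\alpha_1^\vee+\dots+\alpha_{k_i}^\vee$, we obtain \eqref{eq:E1}.

In the symplectic case, take $a=n$, so that $v=v_n$ sends $\epsilon_j$ to $-\epsilon_{n+1-j}$. Here $d_j(w)$ counts the negative entries among $w(1),\dots,w(k_j)$. Put $\pi(\alpha)=\cO^v\cdot v^L\alpha$ and $\Pi=q_1^{-k_1}\cdots q_r^{-k_r}\,\pi s_n^L\pi$. Then
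\[
\Pi(\alpha)=\Pi(1)\cdot(vs_nv)^L\alpha,
\]
and $vs_nv$ is the sign change of $\epsilon_1$. The entry $-n$ occurs among the first $k_r$ entries of $vw_i$ exactly when $i<r$, and its position is then $k_i+1$. So Theorem~\ref{thm:Seidel} and \eqref{eq:left} give $\Pi(\cO^{w_r})=\cO^{w_r}$ and
\[
\Pi(\cO^{w_i})=\tau^2\cO^{w_i}+(1-\tau^2)(q_{i+1}\cdots q_r)^{-1}[\cO_{Z_{i+1}}]\qquad(i<r).
\]
In other words, $q_{i+1}\cdots q_r\,\Pi(1)A_i(\tau^{-1})=E_{i+1}(\tau)$ for $0\le i\le r$. This proves \eqref{eq:E1}.

Comparing \eqref{eq:E1} for $i-1$ and $i$, we see that the left side of \eqref{eq:W} vanishes at $y=\tau$. Its coefficients are $W$-invariant, so it vanishes at every $y=e^{\pm\epsilon_j}$. In the symplectic case it is a polynomial of degree $m+2$. It also vanishes at $y=\pm1$, because $E_j=q_j\cdots q_rA_{j-1}$ there. In the orthogonal case its product with $\delta$ is a polynomial of degree $m$. In type $B$ this polynomial also vanishes at $y=1$, because $B_j(1)=0$.

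The differences of these roots are not zero divisors in $QK_T(X)$. The left side of \eqref{eq:W} is thus a constant multiple of $\delta^\eta\chi$, and setting $y=0$ determines the constant.
\end{proof}

\subsection{The presentation}

\begin{prop}\label{prop:pres}
There is a ring isomorphism $\widehat{QK}(X)\cong\cA(b_1,\dots,b_r;\ell)$.
\end{prop}
\begin{proof}
The ring $K_T(X)^W=K_G(X)=R(T)^{W_P}$ is free over $R(G)$, and its quotient by the augmentation ideal of $R(G)$ is $K(X)$ \cite{St}. Let $\widehat{R(G)}$ be the completion at that ideal, and put
\[
\cR=QK_T(X)^W\otimes_{R(G)[q]}\widehat{R(G)}[[q]].
\]
Then $\widehat{QK}(X)$ is the quotient of $\cR$ by the maximal ideal of $\widehat{R(G)}$. Also
\[
\cR/(q)=\C[[\zeta_1,\dots,\zeta_n]]^{W_P},\qquad \zeta_a=\frac{e^{\epsilon_a}-1}{e^{\epsilon_a}+1},
\]
where $W$ acts by signed permutations. This is a power series ring, and $q_1,\dots,q_r$ is a regular sequence. Hence $\cR$ is a complete regular local ring, and in particular it is factorial.

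Substitute $y=(1+z)/(1-z)$. With $N=m+2\eta$ and $k_{r+1}=k_r+\ell$, set
\[
\sF_i=(1-z)^{k_i}A_i^*,\qquad \sE_i=(1-z)^{N-k_i}E_i,\qquad \Xi=(1-z)^N\delta^\eta\chi .
\]
Then $\sE_{r+1}=\sF_r^\circ$ and $\Xi^\circ=\ve\Xi$. The $\sF_i$ are polynomials of degree $k_i$ whose leading coefficients are units of $\cR$. Since $(1-z)^2\delta=-4z$, the $\sE_i$ and $\Xi$ are polynomials in the symplectic case, and Laurent polynomials with at most a simple pole in the orthogonal case. With the units $a_i=A_i^*(0)$, relation \eqref{eq:W} reads
\begin{equation}\label{eq:Wz}
\sE_i\sF_i-q_i\omega_i\sE_{i+1}\sF_{i-1}=a_i\Xi .
\end{equation}
Modulo $q$, the roots of $\sF_i$ are $\zeta_1,\dots,\zeta_{k_i}$, and none of them is a root of $z\sE_{i+1}$. So $\sF_i$ and $z\sE_{i+1}$ are coprime over the fraction field of $\cR$.

For $i<r$, eliminate $\Xi$ between the relations \eqref{eq:Wz} for $i$ and $i+1$. By coprimality,
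\[
\sF_{i+1}=\mathsf R_{i+1}\sF_i-q_ia_{i+1}a_i^{-1}\omega_i\sF_{i-1}
\]
for some $\mathsf R_{i+1}\in\cR[z]$ of degree $b_{i+1}$. Put $\mathsf R_1=\sF_1$ and $\mathsf T=-q_r\omega_r\sF_{r-1}$. The relation for $i=r$ and its image under $z\mapsto-z$ give
\[
(\sE_r-\ve\mathsf T^\circ)\sF_r=(\ve\sE_r^\circ-\mathsf T)\sF_r^\circ .
\]
Hence $\sE_r=\mathsf c\,\sF_r^\circ+\ve\mathsf T^\circ$ for a Laurent polynomial $\mathsf c$ over $\cR$, and
\[
\mathsf c\,\sF_r\sF_r^\circ+\mathsf T\sF_r^\circ+\ve\mathsf T^\circ\sF_r=a_r\Xi .
\]
It follows that $\mathsf c^\circ=\ve\mathsf c$ and $\deg\mathsf c=M-2k_r$. Moreover $\mathsf c$ has at most a simple pole, and it has one only in type $D$.

The leading coefficients of $\mathsf R_j$ and $\mathsf c$ are units. Dividing by them, we get monic $R_j$ and $c$, and unit multiples $t_j$ of $q_j$, for which the expression $\Phi$ in \eqref{eq:Phi} is a unit multiple of $\Xi$. Modulo $q$,
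\begin{equation}\label{eq:modq}
R_j=\prod_{k_{j-1}<a\le k_j}(z-\zeta_a),\qquad c=z^{M-2n}\prod_{a>k_r}(z^2-\zeta_a^2).
\end{equation}

In type $D$, let $\Pf=\zeta_1\cdots\zeta_n\in\widehat{R(G)}$, and let $c_{-1}$ be the residue of $c$. Comparing residues shows that $c_{-1}F_r(0)^2$ is a unit multiple of $\Pf^2$. Since $\cR$ is factorial and its units are squares, $c_{-1}=p^2$ for some $p\in\cR$, and $pF_r(0)$ is a unit multiple of $\Pf$.

By \eqref{eq:modq}, the unknowns reduce modulo $q$ to basic invariants of $W_P$. Therefore $\cR$ is the power series ring in the $t_j$ and the unknowns. Up to units, the equations of $\Phi$ are basic invariants of $W$, and these generate the maximal ideal of $\widehat{R(G)}$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

For an algebraically closed field $K$ of characteristic zero and a variable $\Lambda$, let $\oo=\bigcup_dK[[\Lambda^{1/d}]]$. Its fraction field is algebraically closed. The derivation $D=\Lambda\,d/d\Lambda$ preserves every ideal of $\oo$ and maps $\oo$ into its maximal ideal. If $\val\Lambda=1$, then $Da/a$ reduces to $\val a$ for each $a\ne0$. We also write $\partial=z\,d/dz$.

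\subsection{The key lemma}\label{ssec:key}
We use the Gelfand--Leray form on the level surfaces of
\[
\kappa(f,g,h)=hfg+g-f,\qquad \nabla\kappa=(hg-1,\ hf+1,\ fg).
\]
Let $f,g,h$ lie in a commutative ring. Call $v=(v_f,v_g,v_h)$ \emph{tangent} if $v\cdot\nabla\kappa=0$. The vector $\mathbf n=(hf,1,-h^2)$ satisfies $\mathbf n\cdot\nabla\kappa=1$. Put $\Omega(v,w)=\det(v,w,\mathbf n)$. For tangent vectors $u,v,w$ we have
\begin{gather}
v\times w=\Omega(v,w)\nabla\kappa,\label{eq:cross}\\
\Omega(v,w)\,u+\Omega(w,u)\,v+\Omega(u,v)\,w=0.\label{eq:cramer}
\end{gather}
Indeed, $(v\times w)\times\nabla\kappa=0$, and taking the cross product with $\mathbf n$ gives \eqref{eq:cross}. Then $\det(u,v,w)=0$, and \eqref{eq:cramer} is Cramer's rule. When $f$ and $g$ are invertible, \eqref{eq:cross} gives
\begin{equation}\label{eq:log}
\Omega(v,w)=\frac{v_f}{f}\frac{w_g}{g}-\frac{v_g}{g}\frac{w_f}{f}.
\end{equation}
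If $f,g,h$ are functions of $z$ with $\kappa=\pm z^M$, the following two vectors are tangent:
\begin{equation}\label{eq:vectors}
\mathbf d=(Df,Dg,Dh),\qquad \mathbf z=(\partial f-Mf,\ \partial g-Mg,\ \partial h+Mh).
\end{equation}

Let $F$ be monic of degree $k\ge1$, and let $c$ be as in \S\ref{ssec:chains}, of degree $M-2k\ge2$. Denote the $n$ unknowns in $F$ and $c$ by $x$. For $\phi\in K[x]$ and $\psi\in K$, put
\begin{equation}\label{eq:model}
\vartheta=1+\Lambda\phi+\Lambda\psi z,\qquad \Phi_1=cFF^\circ+\vartheta F^\circ+\ve\vartheta^\circ F .
\end{equation}
The equations of $\Phi_1$ are defined as in \S\ref{ssec:chains}.

\begin{lem}\label{lem:key}
Consider $n$ equations in $K[x][[\Lambda]]$ that are congruent modulo $\Lambda^2$ to the equations of $\Phi_1$. If $\psi\ne0$, their Jacobian determinant is nonzero at every solution in $\oo^n$.
\end{lem}
\begin{proof}
Suppose that the Jacobian matrix at a solution has a nonzero null vector $\xi$. Scale $\xi$ so that its entries lie in $\oo$ and one of them is a unit. We regard $\xi$ as a directional derivative in $x$, and we work over $\oo_2=\oo/\Lambda^2\oo$. In $\oo_2[z^{\pm1}]$ put
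\[
f=-\ve\vartheta^\circ F,\qquad g=\vartheta F^\circ,\qquad h=-\ve c\,(1+\Lambda\phi)^{-2}.
\]
Since $\vartheta\vartheta^\circ=(1+\Lambda\phi)^2$ and $k+1<M$, we have $\kappa=\Phi_1=(-1)^kz^M$. The vectors $\mathbf d$, $\mathbf z$ and $\mathbf x=(\xi f,\xi g,\xi h)$ are tangent.

\emph{Step 1. For $v,w$ among these three vectors, $\Omega(v,w)$ is an odd polynomial in $z$.}
It is odd by \eqref{eq:log}, read in $\oo_2((z^{-1}))$, because $g^\circ=-\ve f$. In types $B$ and $C$ it is a polynomial by definition.

In type $D$, the residue of $h$ is $\tilde p^{\,2}$, where $\tilde p=p/(1+\Lambda\phi)$, and $\tilde pf(0)=0$. For each of our vectors, the residue of $v_h$ has the form $2\tilde pv_p$, with
\[
f(0)v_p+\tilde p\,v_f(0)=0.
\]
Namely, $v_p$ is $D\tilde p$, $(M-1)\tilde p/2$ and $\xi\tilde p$ for $\mathbf d$, $\mathbf z$ and $\mathbf x$, respectively. It follows that
\begin{equation}\label{eq:second}
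(1+hf)\,\Omega(v,w)=v_hw_f-v_fw_h
\end{equation}
has zero residue, and so is a polynomial. Now $hf$ and $hg$ are polynomials, and $(1+hf)(1-hg)=1-h\kappa$ has constant term $1$. Thus $1+hf$ is a unit of $\oo_2[[z]]$, and $\Omega(v,w)$ has no pole.

\emph{Step 2. Expansion at infinity.}
The quotients $v_f/f$ (upper signs) and $v_g/g$ (lower signs) are
\[
\begin{array}{ll}
\Lambda\,\xi\phi+O(z^{-1})&\text{for }v=\mathbf x,\\[2pt]
\mp\Lambda\psi z+\Lambda(\phi+D\phi)+O(z^{-1})&\text{for }v=\mathbf d,\\[2pt]
\mp\Lambda\psi z+(k-M)+O(z^{-1})&\text{for }v=\mathbf z.
\end{array}
\]
An odd polynomial is determined by its terms of positive degree. Using \eqref{eq:log} and $\Lambda^2=0$, we find
\begin{equation}\label{eq:values}
\Omega(\mathbf x,\mathbf d)=\Omega(\mathbf x,\mathbf z)=0,\qquad \Omega(\mathbf d,\mathbf z)=2(M-k)\psi\Lambda z .
\end{equation}
By \eqref{eq:cramer}, $\Lambda\mathbf x=0$. Hence all coefficients of $\xi F$ and $\xi c$ lie in $\Lambda\oo$. In types $B$ and $C$ this contradicts the normalization of $\xi$.

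\emph{Step 3. Conclusion in type $D$.}
The unit entry of $\xi$ must be $\xi p$. The residue $2p\,\xi p$ of $\xi c$ lies in $\Lambda\oo$, so $p\in\Lambda\oo$. The relation $F(0)\,\xi p+p\,\xi F(0)=0$ in $\oo_2$ then gives $F(0)=0$ in $\oo_2$. Thus $z$ divides $f$ and $h$. It follows that $g-f\equiv\kappa\equiv0\pmod{z^2}$, and since $g=f^\circ$, we see that $z^2$ divides $f$. By \eqref{eq:second}, $z^3$ divides $\Omega(\mathbf d,\mathbf z)$. This contradicts \eqref{eq:values}.
\end{proof}

\subsection{Limits of points}\label{ssec:limits}
Fix a parameter $t_i$. Let $K$ be an algebraic closure of the fraction field of $\C[[t_j:j\ne i]]$, and let $\oo=\bigcup_dK[[t_i^{1/d}]]$. Each of our rings $\cA$ is finite over $\C[[t]]$, so any of its points can be realized as a $\C[[t]]$-algebra homomorphism $\cA\to\oo$. We choose such a realization, and call its reduction $\cA\to K$ the \emph{$i$-th limit} of the point.

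For a nonzero series $F=z^a(u_0+u_1z+\cdots)$ with $u_0\ne0$, put $\sigma(F)=u_1/u_0$. Then $\sigma$ takes products to sums, $\sigma(F^\circ)=-\sigma(F)$, and $\sigma(\omega_j)=b_j-b_{j+1}$. Define
\begin{align*}
\beta&=b_i+\sigma(F_{i-1})&&\text{at a point of }\cA(b_1,\dots,b_i),\\
\gamma&=\sigma(F_r)&&\text{at a point of }\cA(b_1,\dots,b_r;\ell).
\end{align*}
At a point, \eqref{eq:rec} shows that two consecutive polynomials $F_j$ cannot both vanish at $0$. In particular $F_{i-1}(0)\neq0$ at every point of $\cA(b_1,\dots,b_i)$.

\begin{prop}\label{prop:A}
Every point of $\cA(b_1,\dots,b_i)$ is simple. If $\beta\in\C$ at some point, then
\begin{equation}\label{eq:mean}
\beta=\frac{b_1^2+\dots+b_i^2}{b_1+\dots+b_i}.
\end{equation}
If in addition $i\ge2$ and $b_1=b_2$, then $b_1$ is even.
\end{prop}
\begin{proof}
The case $i=1$ is clear. Let $i\ge2$, put $d=k_i$, and take the $(i-1)$-th limit of a point. In the limit $F_i=R_iF_{i-1}$, so both factors are monomials. We obtain a point of $\cA(b_1,\dots,b_{i-1})$, which is simple by induction. Let $\beta'$ be its value of $\beta$.

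Over $\oo$ we have $R_iF_{i-1}=\lambda z^d-Q$, where $\lambda$ is a unit and $Q=t_{i-1}\omega_{i-1}F_{i-2}$. The constant term of $Q/t_{i-1}$ is a unit. Choose $\rho\in\oo$ with $\rho^d=Q(0)/\lambda$. The roots $z_\zeta$ of $\lambda z^d-Q$ are indexed by the $d$-th roots of unity $\zeta$, and they satisfy
\begin{equation}\label{eq:roots}
z_\zeta^{-1}\equiv\zeta\rho^{-1}-\sigma(Q)/d\pmod{\rho\oo}.
\end{equation}

Let $F$ be the monic multiple of $F_{i-1}$. Because the limit point is simple, the non-leading coefficients of $F$ and $R_i$ are formal coordinates at the limit. Choose $\Lambda$ with $\Lambda^d\in K^\times t_{i-1}$ and $\rho/\Lambda$ reducing to $1$. Replace $z$ by $\Lambda z$, and rescale $F$ and $R_i$ to keep them monic. By \eqref{eq:roots}, their coefficients still lie in $\oo$. Modulo $\Lambda$, the equations become $R_iF=z^d-1$. The Jacobian determinant of this system is, up to sign, the resultant of $R_i$ and $F$, which is nonzero. So the point is simple.

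Now suppose that $\beta\in\C$. We have $\sigma(F_{i-1})=-\sum z_\zeta^{-1}$, summed over the $k_{i-1}$ roots of $F_{i-1}$, and $\sigma(Q)$ reduces to $\beta'-b_i$. By \eqref{eq:roots}, the corresponding roots of unity sum to zero, and
\[
\beta=b_i+\frac{k_{i-1}}{k_i}(\beta'-b_i)=\frac{k_{i-1}\beta'+b_i^2}{k_i}.
\]
Thus $\beta'\in\C$, and \eqref{eq:mean} follows by induction.

The same induction reduces the last assertion to $i=2$ and $b_1=b_2=b$. Then $\beta=b$, so $\sigma(F_1)=0$. The reciprocals of the roots of $F_1$ are $b$ distinct solutions $u$ of $(u^2-1)^b=w^b$, where $w^b=t_1^{-1}+(-1)^b$. These solutions are $\pm\sqrt{1+\zeta w}$ with $\zeta^b=1$. The $b$ square roots have distinct finite branch points, so they are linearly independent over $\C$. A set of solutions with sum zero must therefore consist of opposite pairs, and $b$ is even.
\end{proof}

We now describe the $i$-th limit of a point of $\cA(b_1,\dots,b_r;\ell)$. Suppose first that $i<r$. For $j\ge i$ we have
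\[
F_j=F_iF_j'+t_i\omega_iF_{i-1}F_j'',
\]
where $F'_j$ and $F''_j$ satisfy the recurrence \eqref{eq:rec} for $j>i$, with
\[
F'_i=1,\quad F'_{i+1}=R_{i+1},\qquad F''_i=0,\quad F''_{i+1}=1.
\]
(Primes do not denote derivatives.) Put $\Theta'=t_r\omega_rF'_{r-1}$, $\Theta''=t_r\omega_rF''_{r-1}$, and
\begin{align*}
\Phi'&=cF_r'(F_r')^\circ+\Theta'(F_r')^\circ+\ve(\Theta')^\circ F_r',\\
H&=cF_r''(F_r')^\circ+\Theta''(F_r')^\circ+\ve(\Theta')^\circ F_r''.
\end{align*}
Expanding \eqref{eq:Phi} gives
\begin{equation}\label{eq:split}
\Phi=\Phi'F_iF_i^\circ+t_i(\Theta_iF_i^\circ+\ve\Theta_i^\circ F_i)+t_i^2\Phi'',\qquad \Theta_i=\omega_iF_{i-1}H,
\end{equation}
where $\Phi''$ has at most a simple pole at $0$. In type $D$ we also have
\begin{equation}\label{eq:splitp}
pF_r(0)=p'F_i(0)+t_ip'',\qquad p'=pF_r'(0),\quad p''=pF_{i-1}(0)F_r''(0),
\end{equation}
and the residue of $\Theta_i$ is a multiple of $p'$. For $i=r$, the first identities in \eqref{eq:split} and \eqref{eq:splitp} hold with $\Phi'=c$, $H=1$, $p'=p$ and $\Phi''=p''=0$.

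In the $i$-th limit, $\Phi'F_iF_i^\circ$ is a monomial, and hence so are $F_i$ and $\Phi'$. The limit thus consists of a point of $\cA(b_1,\dots,b_i)$, which we call the \emph{head}, and a point of $\cA(b_{i+1},\dots,b_r;\ell)$, which we call the \emph{tail}. For $i=r$ we regard the tail as simple, with $\gamma=0$.

\begin{prop}\label{prop:limit}
Suppose that the $i$-th limit of a point of $\cA(b_1,\dots,b_r;\ell)$ has a simple tail. Let $\beta$ and $\gamma$ be the values at its head and its tail. If $\beta-\ell\ne2\gamma$, then the point is simple.
\end{prop}
\begin{proof}
We first compute $\Theta_i$ at the limit. For $i<r$, the recurrence gives
\[
F_r'H-F_r''\Phi'=(F_r'\Theta''-F_r''\Theta')(F_r')^\circ=\pm(F_r')^\circ\prod_{j=i+1}^rt_j\omega_j .
\]
At the limit, $\Phi'/F_r'$ vanishes at $0$ to order at least $M-k_i-k_r\ge2$. Hence $H$ is regular and nonzero at $0$, with $\sigma(H)=b_{i+1}-\ell-2\gamma$. This also holds for $i=r$. So, at the limit,
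\begin{equation}\label{eq:psi}
\Theta_i(0)\ne0,\qquad \psi:=\sigma(\Theta_i)=\beta-\ell-2\gamma\ne0 .
\end{equation}

Put $k=k_i$. For the rest of this proof, let $F$ and $c$ denote the monic multiples of $F_i$ and $\Phi'$. Let $X_1,\dots,X_n$ be their non-leading coefficients. In type $D$ the last of these is replaced by its square root, which is a unit multiple of $p'$. The head is simple by Proposition~\ref{prop:A}, and the tail is simple by assumption. So the $X_a$ are formal coordinates at the limit, and the original unknowns are elements of $K[[X]]$. After division by a unit, \eqref{eq:split} becomes
\begin{equation}\label{eq:norm}
cFF^\circ+\Lambda^{M-k}(\widetilde\Theta F^\circ+\ve\widetilde\Theta^\circ F)+\Lambda^{2(M-k)}\widetilde\Phi .
\end{equation}
Here $\widetilde\Theta,\widetilde\Phi\in z^{-1}K[[X]][z]$, and $\Lambda^{M-k}\in K^\times t_i$ is chosen so that $\widetilde\Theta=1+\psi z+O(z^2)$ at $X=0$.

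Assign weights $w_a>0$ to the $X_a$ so that $F$ and $c$ are homogeneous when $z$ has weight $1$. In type $D$, the coordinate corresponding to $p'$ has weight $n-k$. Normalize $\val\Lambda=1$, and let $\nu=\min_a\val(X_a)/w_a>0$ at our point.

We claim that $\nu\ge1$. Otherwise, replace $z$ by $\Lambda^\nu z$ and divide \eqref{eq:norm} by $\Lambda^{\nu M}$. The second term acquires valuation at least $(M-k)(1-\nu)>0$, because the residue of $\widetilde\Theta$ is a multiple of $p'$. The third acquires valuation at least $2(M-k)-(M+1)\nu>0$. So the rescaled $cFF^\circ$ reduces to a monomial. All $X_a/\Lambda^{\nu w_a}$ then reduce to zero, contrary to the definition of $\nu$.

Thus $x_a=X_a/\Lambda^{w_a}$ lies in $\oo$. Use the $x_a$ as unknowns, replace $z$ by $\Lambda z$, and divide \eqref{eq:norm} by $\Lambda^M$. In type $D$, divide \eqref{eq:splitp} by $\Lambda^n$ and by the appropriate unit. The resulting equations lie in $K[x][[\Lambda]]$. The regular part of $\widetilde\Theta$ becomes $1+\Lambda\phi+\Lambda\psi z$ modulo $\Lambda^2$, for some $\phi\in K[x]$.

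The remaining terms occur only for $i<r$. The term $\widetilde\Phi$ contributes a multiple of $\Lambda^{M-2k-1}$, and $M-2k\ge4$. In type $D$, the pole of $\widetilde\Theta$ and the term $t_ip''$ contribute multiples of $\Lambda^{n-k-1}$, and $n-k\ge3$. Modulo $\Lambda^2$, we therefore have the equations of \eqref{eq:model}. Lemma~\ref{lem:key} now applies.
\end{proof}

\begin{cor}\label{cor:mean}
If $\cA(b_1,\dots,b_r;\ell)$ is not reduced, then $\cA(b_1,\dots,b_r)$ has a point with $\beta=\ell$, and
\begin{equation}\label{eq:balance}
\sum_{j=1}^rb_j(b_j-\ell)=0 .
\end{equation}
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:limit} with $i=r$, and then \eqref{eq:mean}.
\end{proof}

\subsection{The sign of $\gamma$}
For $r\ge2$, condition \eqref{eq:balance} has solutions in which the $b_j$ are not all equal. The next lemma is what allows us to exclude them.

\begin{lem}\label{lem:sign}
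If $\gamma\in\C$ at a point of $\cA(b_1,\dots,b_r;\ell)$, then $\gamma$ is a nonnegative rational multiple of $\sum_{j=1}^rb_j(b_j-\ell)$.
\end{lem}
\begin{proof}
Take the $r$-th limit, with $\Lambda=t_r$, and let $\beta$ be the value at the head. The polynomial $\Theta/\Lambda$ has a unit constant term, and $\sigma(\Theta)$ reduces to $\psi=\beta-\ell$. Write $\Phi=\lambda z^M$ with $\lambda$ a unit, and put
\[
f=-\ve\Theta^\circ F_r/\lambda,\qquad g=\Theta F_r^\circ/\lambda,\qquad h=-\ve\lambda c/(\Theta\Theta^\circ).
\]
Then $\kappa=z^M$. We compute in two ways the coefficient of $z$ in the rational function $\theta=\Omega(\mathbf d,\mathbf z)$, where $\mathbf d$ and $\mathbf z$ are as in \eqref{eq:vectors}.

By \eqref{eq:log}, $\theta$ is regular at $0$. It is also regular at every other element of the maximal ideal of $\oo$, since $f,g,h$ are regular there. Formula \eqref{eq:log} writes $\theta$ as a quotient of polynomials over $\oo$ whose denominator $fg/\Lambda^2$ has nonzero reduction. By Gauss's lemma, we may cancel the factors of the denominator whose roots lie in the maximal ideal. So $\theta\in\oo[[z]]$, and its Taylor coefficients reduce to those of its reduction $\bar\theta\in K(z)$.

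Both $Df/f$ and $Dg/g$ reduce to $1$, and $F_r$ reduces to a monomial. If $\bar\Theta$ denotes the reduction of $\Theta/\Lambda$, it follows that
\[
\bar\theta=\partial\log(\bar\Theta/\bar\Theta^\circ)=2\psi z+O(z^2).
\]

On the other hand, write $g=uz^a(1+\rho z+\cdots)$, so that $f=\pm uz^a(1-\rho z+\cdots)$. Here $\val u\ge1$, and $\rho=\sigma(\Theta)-\gamma\in\oo$. By \eqref{eq:log}, the coefficient of $z$ in $\theta$ is
\[
2\rho\,\frac{Du}{u}+2(M-a)D\rho,
\]
which reduces to $2(\psi-\gamma)\val u$. Therefore
\[
\gamma=\mu(\beta-\ell),\qquad \mu=1-\frac1{\val u}\in\Q_{\ge0}.
\]
If $\mu=0$, we are done. Otherwise $\beta\in\C$, and \eqref{eq:mean} gives $\beta-\ell=k_r^{-1}\sum_jb_j(b_j-\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:easy} and Proposition~\ref{prop:pres}, we must decide when $\cA=\cA(b_1,\dots,b_r;\ell)$ is reduced. In view of \eqref{eq:data}, the listed varieties are those for which
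\begin{equation}\label{eq:list}
b_1=\dots=b_r=\ell\ge2,\qquad\text{and }\ell\text{ is even if }r\ge2 .
\end{equation}

\emph{Necessity of \eqref{eq:list}.}
Suppose that $\cA$ has a point that is not simple. Then \eqref{eq:balance} holds. Assume that some $b_j$ differs from $\ell$, and let $i+1$ be the largest such index. Put $\Delta=b_{i+1}(b_{i+1}-\ell)\ne0$. Then
\[
\sum_{j\le i}b_j(b_j-\ell)=-\Delta,\qquad \sum_{i<j\le r}b_j(b_j-\ell)=\Delta .
\]
In particular $i\ge1$. Take the $i$-th limit of the point. Its tail is simple, by Corollary~\ref{cor:mean} applied to $\cA(b_{i+1},\dots,b_r;\ell)$. Hence Proposition~\ref{prop:limit} gives $\beta-\ell=2\gamma$.

The element $\beta$ is algebraic over $\C[[t_1,\dots,t_{i-1}]]$, and $\gamma$ is algebraic over $\C[[t_{i+1},\dots,t_r]]$. So both are annihilated by all the derivations $\partial/\partial t_j$ of $K$, and both lie in $\C$. By \eqref{eq:mean}, $\beta-\ell=-\Delta/k_i$. By Lemma~\ref{lem:sign}, $\gamma$ is a nonnegative multiple of $\Delta$. This is a contradiction, so all $b_j$ equal $\ell$.

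If $r\ge2$, then Corollary~\ref{cor:mean} and the last assertion of Proposition~\ref{prop:A} show that $\ell$ is even. If $r=\ell=1$, then $X$ is the three-dimensional quadric, and $\cA$ is reduced by \cite{CMP} and Lemma~\ref{lem:QH}. Thus \eqref{eq:list} holds.

\emph{Sufficiency of \eqref{eq:list}.}
Under \eqref{eq:list}, every $\omega_j=(1-z^2)^\ell$ is even. Restrict the unknowns to the linear subspace on which $R_j^\circ=(-1)^\ell R_j$ for all $j$. There $\Theta$ is even and $F_r^\circ=-\ve F_r$, so
\begin{equation}\label{eq:square}
\Phi=-\ve cF_r^2 .
\end{equation}
On this subspace, the condition that $F_r$ be a monomial imposes as many equations as the $R_j$ have unknowns, and at $t=0$ its only solution is the origin. The corresponding complete local ring is thus finite and free over $\C[[t]]$. We obtain a point of $\cA$ in the subspace, with $F_r=\lambda z^{k_r}$ and $c=z^{M-2k_r}$, and with $p=0$ in type $D$.

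By Proposition~\ref{prop:A}, the differential of the map from $(R_1,\dots,R_r)$ to the non-leading coefficients of $F_r$ is invertible at this point. It therefore maps the subspace onto the coefficients of the appropriate parity. Since $k_r\ge2$ and $M-2k_r\ge2$, there is a tangent vector to the subspace with
\[
\dot F_r=\lambda z^{k_r-2},\qquad \dot c=-2z^{M-2k_r-2},
\]
and with $\dot p=0$ in type $D$. By \eqref{eq:square}, it annihilates all the equations of $\Phi$. The point is not simple, and $\cA$ is not reduced. \qed

\appendix
\section{Fibrations and quantum cohomology}\label{sec:fib}

\subsection{Peterson's presentation}
In this appendix, groups and Lie algebras other than $G$ and its parabolic subgroups belong to the Langlands dual group $G^\vee$. Let $B_\pm$ be opposite Borel subgroups, let $U$ be the unipotent radical of $B_+$, let $e_j,f_j$ $(j\in I)$ be Chevalley generators, and put $f=\sum_jf_j$. For $J\subset I$, let $\mathfrak l_J$ be the Levi subalgebra, with Borel subalgebra $\mathfrak b_J\subset\mathfrak b_+$, unipotent group $U_J\subset U$, and longest Weyl group element $w_J$. Put $f_J=\sum_{j\in J}f_j$ and $e_j^J=\Ad(\dot w_J)e_j$.

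Peterson's theorem \cite{Pet}, for which see \cite{Ch}, states the following. If $J$ is the set of simple roots of the Levi factor of $P$, then $\Spec QH(G/P)$ is isomorphic to the scheme
\[
\cY_J=\Bigl\{gB_-\in B_+\dot w_JB_-/B_-\;\Bigm|\;\Ad(g^{-1})f\in\mathfrak b_-+\sum_{j\in I}\C e_j\Bigr\}.
\]
By Kostant \cite[\S1]{Ko1}, there is a graded subspace $\mathfrak s_J\subset\mathfrak b_J$ such that the action map $U_J\times(f_J+\mathfrak s_J)\to f_J+\mathfrak b_J$ is an isomorphism, and the basic invariants of $\mathfrak l_J$ are coordinates on $f_J+\mathfrak s_J$. In particular $u\mapsto\Ad(u^{-1})f$ identifies $U$ with the scheme of nilpotent elements of $f+\mathfrak b_+$.

Writing $g=u\dot w_J$, we see that $\cY_J$ is the quotient by $U_J$ of the scheme of nilpotent elements of $f+\mathfrak b_J+\sum_{j\notin J}\C e_j^J$. Equivalently, it is the scheme of nilpotent elements of the form
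\begin{equation}\label{eq:slice}
x=f+s+\sum_{j\notin J}t_je_j^J,\qquad s\in\mathfrak s_J .
\end{equation}
The equations are the basic invariants of $\mathfrak g^\vee$. They are homogeneous when a coordinate of height $a$ has weight $a+1$. Their number is $\dim\mathfrak s_J$, and at $t=0$ they force $s=0$. So $\cY_J$ is finite and flat over the $t$-space. It is reduced if and only if all solutions with generic $t$ are simple.

\subsection{Proof of Proposition~\ref{prop:fib}}
Put $J'=I\setminus\{k\}$. Realize a generic solution \eqref{eq:slice} over the ring of Puiseux series in $t_k$, and write $x=x'+f_k+t_ke_k^J$ with $x'\in\mathfrak l_{J'}$. The reduction $\bar x'$ is nilpotent, so it is a generic solution for $P_k/P$. By assumption it is simple. Write $x'=\Ad(u)(f_{J'}+X)$ with $u\in U_{J'}$ and $X\in\mathfrak s_{J'}$. Then $X$ is a system of formal coordinates at $\bar x'$, and $x$ is conjugate to
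\begin{equation}\label{eq:conj}
f+X+t_k\Ad(u^{-1}\dot w_J)e_k .
\end{equation}
The vector $e_k$ is a lowest weight vector of an irreducible $\mathfrak l_{J'}$-module, whose highest weight vector is $e_k^{J'}$.

Let $g=\bar u^{-1}\dot w_J$. The nilpotent element $\Ad(g^{-1})f_{J'}=\Ad(\dot w_J^{-1})\bar x'$ is the sum of an element of $\mathfrak b_-$ and a linear combination of the $e_j$, $j\in J'$, with all coefficients nonzero. By Kostant's result, it is conjugate to $\sum_{j\in J'}e_j$ under the negative Borel subgroup $B'_-$ of the Levi factor. A regular nilpotent element lies in a unique Borel subalgebra, so $g\in B'_-\dot w_{J'}B'_-$. Hence the coefficient $a$ of $e_k^{J'}$ in $\Ad(g)e_k$ is nonzero.

Let $d$ be the height of $e_k^{J'}$, put $\Lambda^{d+1}=t_k$, and rescale each coordinate by $\Lambda$ raised to its weight. The rescaled $X$ is integral. Indeed, otherwise a rescaling by a smaller power of $\Lambda$ would produce a nilpotent element $f+X_0$ with $0\ne X_0\in\mathfrak s_{J'}$. Modulo $\Lambda$, the element \eqref{eq:conj} becomes $f+X+ae_k^{J'}$. The limiting equations thus define a fibre of $\cY_{J'}$ over a nonzero parameter. By homogeneity and the assumption on $QH(G/P_k)$, all their solutions are simple. So the original solution is simple. \qed

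\section{Examples}\label{sec:ex}

\subsection{Type $D_6$}
For $X=\OF(2,4;12)$ we have $b_1=b_2=\ell=2$ and $M=11$. Take $R_j=z^2+a_j$, where $a_1+a_2=2t_1$ and $a_1a_2=-t_1$. Then
\[
F_2=R_1R_2+t_1(1-z^2)^2=(1+t_1)z^4 .
\]
Together with $c=z^3$ and $p=0$, this is a solution for all $t_1,t_2$. It has a null vector with $\dot F_2=(1+t_1)z^2$ and $\dot c=-2z$. This is the smallest exception of Picard number two.

\subsection{Type $B_{12}$}\label{ex:25}
For $X=\OF(3,9;25)$ we have $(b_1,b_2;\ell)=(3,6;5)$, so \eqref{eq:balance} holds. The ring $\cA(3,6)$ has a point at which $F_1$ is proportional to
\[
z^3-w(1+z)(1-z)^2,\qquad w^3=t_1/(1+t_1).
\]
There $\sigma(F_1)=-1$ and $\beta=5=\ell$. For points with this head, the limit $t_2\to0$ gives no conclusion. In the limit $t_1\to0$ we have $\beta-\ell=-2$, while Lemma~\ref{lem:sign} shows that a constant value of $\gamma$ on $\cA(6;5)$ is nonnegative. Hence $QK(X)$ is generically semisimple.

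\begin{thebibliography}{99}

\bibitem{ACT} D. Anderson, L. Chen and H.-H. Tseng, \emph{On the finiteness of quantum $K$-theory of a homogeneous space}, with an appendix by H. Iritani, arXiv:1804.04579.

\bibitem{BHIKY} K. Brahma, Y. Huang, T. Ikeda, T. Kouno and K. Yamaguchi, \emph{Minuscule relations in quantum $K$-theory of flag varieties}, arXiv:2609.21360.

\bibitem{BM} A. Buch and L. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. \textbf{156} (2011).

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces III: semi-simplicity and consequences}, arXiv:0710.1224.

\bibitem{CP} P.-E. Chaput and N. Perrin, \emph{On the quantum cohomology of adjoint varieties}, arXiv:0904.4824.

\bibitem{Ch} C. H. Chow, \emph{On D. Peterson's presentation of quantum cohomology of $G/P$}, preprint, 2022.

\bibitem{CKMPS} J. A. Cruz Morales, A. Kuznetsov, A. Mellit, N. Perrin and M. Smirnov, \emph{On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections}, arXiv:1705.01819.

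\bibitem{GLLX} S. Galkin, N. C. Leung, C. Li and R. Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, arXiv:2509.01101.

\bibitem{GMS} S. Galkin, A. Mellit and M. Smirnov, \emph{Dubrovin's conjecture for $IG(2,6)$}, arXiv:1405.3857.

\bibitem{GK} V. Gorbounov and C. Korff, \emph{Quantum integrability and generalised quantum Schubert calculus}, Adv. Math. \textbf{313} (2017).

\bibitem{GMSXZZ} W. Gu, L. Mihalcea, E. Sharpe, W. Xu, H. Zhang and H. Zou, \emph{Quantum $K$ Whitney relations for partial flag varieties}, arXiv:2310.03826.

\bibitem{GMSZ1} W. Gu, L. Mihalcea, E. Sharpe and H. Zou, \emph{Quantum $K$ theory of symplectic Grassmannians}, arXiv:2008.04909.

\bibitem{GMSZ2} W. Gu, L. Mihalcea, E. Sharpe and H. Zou, \emph{Quantum $K$ theory of Grassmannians, Wilson line operators, and Schur bundles}, arXiv:2208.01091.

\bibitem{HM} D. Holmes and G. Muratore, \emph{Effective Gromov--Witten computations for GKM spaces and a semisimple application}, arXiv:2610.37273.

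\bibitem{HK} I. Huq-Kuruvilla, \emph{Relations in twisted quantum $K$-rings}, arXiv:2406.00916.

\bibitem{IKN} T. Ikeda, T. Kouno and S. Naito, \emph{Seidel product formula in equivariant quantum $K$-theory of flag varieties}, arXiv:2602.24050.

\bibitem{Ko1} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978).

\bibitem{Ko2} B. Kostant, \emph{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. (N.S.) \textbf{2} (1996).

\bibitem{KN} T. Kouno and S. Naito, \emph{Borel-type presentation of the torus-equivariant quantum $K$-ring of flag manifolds of type $C$}, arXiv:2410.10575.

\bibitem{LL} N. C. Leung and C. Li, \emph{Functorial relationships between $QH^*(G/B)$ and $QH^*(G/P)$}, J. Differential Geom. \textbf{86} (2010).

\bibitem{MNS} L. Mihalcea, H. Naruse and C. Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory}, Int. Math. Res. Not. (2022).

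\bibitem{Pe} N. Perrin, \emph{Semisimple quantum cohomology of some Fano varieties}, arXiv:1405.5914.

\bibitem{Pet} D. Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem{St} R. Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975).

\end{thebibliography}
\end{document}
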